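\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\U}{{\rm U}}
\newcommand{\A}{{\rm A}}
\newcommand{\Z}{{\rm Z}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Fs}{\mathsf{F}}
\newcommand{\Gs}{\mathsf{G}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\spa}{\mathfrak{sp}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ka}{\kappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Hom}{Hom}
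\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Pf}{Pf}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{\Large\bf Characters of the highest weight representations
of the twisted quantized enveloping algebra of type $C_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the characters of all irreducible highest weight representations of $\U'_q(\spa_{2n})$, for every nonzero complex $q$ which is not a root of unity. They are given by Kazhdan--Lusztig polynomials: each block of the category $\Oc$ of this algebra is equivalent to a block for an explicitly described semisimple Lie algebra. In particular, the finite-dimensional representations are completely reducible and the irreducible ones obey the Weyl formula. We also establish a Harish-Chandra isomorphism for $\U'_q(\spa_{2n})$.

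\medskip
{\it Mathematics Subject Classification:} 17B37, 17B10, 81R10
\end{abstract}

\section{Introduction}

The twisted quantized enveloping algebra $\U'_q(\spa_{2n})$ of Noumi~\cite{n} is a coideal subalgebra of $\U_q(\gl_{2n})$. It is also known as the $\imath$quantum group of type AII. Let $q$ be a nonzero complex number which is not a root of unity. Molev~\cite{m} constructed irreducible highest weight representations of this algebra, one for each point of $(\CC^\times)^n$, and determined which of them are finite-dimensional. He suggested that these finite-dimensional representations have the same characters as their classical counterparts, and proved this when $q$ is an indeterminate.

Here we find the character of every irreducible highest weight representation, for all such $q$. Let $L(z)$ be the representation with the shifted highest weight $z=(z_1,\dots,z_n)$, and consider the roots $\al$ of type $C_n$ such that
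\[
z^{\al^\vee}\in\pm q^{\ZZ}.
\]
They form a root system. Our main result (Theorem~\ref{thm:main}) states that the block of $L(z)$ in the category $\Oc$ is equivalent to an integral block for the semisimple Lie algebra with this root system. It follows that the character of $L(z)$ is given by the Kazhdan--Lusztig polynomials of the corresponding Weyl group. No integrality or regularity condition is imposed on $z$. As a special case we confirm Molev's suggestion, and we prove that all finite-dimensional representations are completely reducible (Corollary~\ref{cor:fd}). The root systems which occur have the form
\[
C_a\times D_b\times D_c\times D_d\times A_{k_1}\times\dots\times A_{k_r}.
\]
For the Lie algebra $\spa_{2n}$ only one factor of type $D$ is possible, so the answer is not simply a deformation of the classical one.

Molev's classification was reproved over the algebraic closure of $\CC(q)$ by Watanabe~\cite{w}, as part of a theory covering several symmetric pairs. Verma modules and finite-dimensional representations in other types were studied by Kolb and Stephens~\cite{kst}, Stroppel and Wang~\cite{sw} and Wang~\cite{lw}. For the Drinfeld--Jimbo algebras, the category $\Oc$ is treated by Andersen and Mazorchuk~\cite{am}. To our knowledge, the characters of general highest weight representations of $\U'_q(\spa_{2n})$ were not known even for generic $q$. Roots of unity are not covered by this paper, and our theorem fails for them (Remark~\ref{rem:root}). The odd order case is studied by Song and Zhang~\cite{sz}.

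The proof requires the center of $\U'_q(\spa_{2n})$. Casimir elements were constructed by Molev, Ragoucy and Sorba~\cite{mrs}, and for $q$ an indeterminate the centers of quantum symmetric pair coideal subalgebras were described by Kolb and Letzter~\cite{kl}. We need the Harish-Chandra image at each numerical value of $q$. We obtain it (Theorem~\ref{thm:hc}) from a single element, modelled on the quantum Pfaffian (cf.~\cite{st}), by taking products and partial traces. The reflection equation is used there as an intertwining property, in the spirit of Salmasian, Savage and Shen~\cite{sss}. The use of partial traces to study translation functors is due to Bernstein~\cite{b}. The plan of Sections~\ref{sec:proj}--\ref{sec:char} comes from the work of Jantzen~\cite{j} and Soergel~\cite{s} on Lie algebras; see also Fiebig~\cite{f} for the deformation technique.

\section{Definitions and preliminaries}\label{sec:def}

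Throughout, $q\in\CC^\times$ is not a root of unity and $N=2n$. We use the presentations of \cite{m}. Put
\[
R=q\sum_i E_{ii}\ot E_{ii}+\sum_{i\ne j}E_{ii}\ot E_{jj}
+(q-q^{-1})\sum_{i<j}E_{ij}\ot E_{ji},
\]
and let $R'$ be its transpose in the first factor. The algebra $\U=\U_q(\gl_N)$ is generated by the entries of a lower triangular matrix $T=[t_{ij}]$ and an upper triangular matrix $\ol T=[\bar t_{ij}]$, with $\bar t_{ii}=t_{ii}^{-1}$ and
\[
RT_1T_2=T_2T_1R,\qquad R\ol T_1\ol T_2=\ol T_2\ol T_1R,\qquad
R\ol T_1T_2=T_2\ol T_1R.
\]
It is a Hopf algebra with $\Delta(t_{ij})=\sum_k t_{ik}\ot t_{kj}$ and likewise for $\bar t_{ij}$. All $\U$-modules will be finite-dimensional, with the $t_{ii}$ acting semisimply with eigenvalues in $q^\ZZ$. See \cite{ks} for the standard facts about them.

The algebra $\A=\U'_q(\spa_{2n})$ is generated by the entries of a matrix $S=[s_{ij}]$ and the inverses of the elements $K_k=s_{2k-1,2k}$. All other entries above the diagonal are zero. The relations are $RS_1R'S_2=S_2R'S_1R$ and
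\begin{equation}\label{det}
s_{2k,2k}\,s_{2k-1,2k-1}-q^2s_{2k,2k-1}K_k=q^3,\qquad k=1,\dots,n.
\end{equation}
Explicitly, the first of them reads
\begin{align}\label{rel}
q^{\delta_{aj}+\delta_{ij}}s_{ia}s_{jb}-q^{\delta_{ab}+\delta_{ib}}s_{jb}s_{ia}
&=(q-q^{-1})\,q^{\delta_{ai}}(\delta_{b<a}-\delta_{i<j})\,s_{ja}s_{ib}\\
&+(q-q^{-1})\big(q^{\delta_{ab}}\delta_{b<i}\,s_{ji}s_{ba}
-q^{\delta_{ij}}\delta_{a<j}\,s_{ij}s_{ab}\big)\nonumber\\
&+(q-q^{-1})^2(\delta_{b<a<i}-\delta_{a<i<j})\,s_{ji}s_{ab}.\nonumber
\end{align}
Let $G=[g_{ij}]=\sum_k(qE_{2k-1,2k}-E_{2k,2k-1})$. By \cite[Corollary~3.7]{m}, the map $S\mapsto TG\ol T^{\,t}$ embeds $\A$ into $\U$. Then
\begin{equation}\label{cop}
\Delta(s_{ij})=\sum_{a\leqslant i,\ b\geqslant j}t_{ia}\bar t_{jb}\ot s_{ab},
\end{equation}
so that $E\ot X$ is an $\A$-module for any $\U$-module $E$ and $\A$-module $X$.

Let $\Phi\subset\ZZ^n$ be the root system of type $C_n$, with the simple roots $2\ve_1$ and $\ve_{i+1}-\ve_i$. Write $\Phi^+$, $Q$ and $W$ for the positive roots, the root lattice and the Weyl group. We have $\al^\vee=\al$ for short roots, $(2\ve_i)^\vee=\ve_i$, and $\rho=(1,2,\dots,n)$. For $z$ in the torus $H=(\CC^\times)^n$ and $\ka\in\ZZ^n$ set
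\[
z^\ka=\prod_i z_i^{\ka_i},\qquad zq^\ka=(z_1q^{\ka_1},\dots,z_nq^{\ka_n}).
\]
We write $z'\leqslant z$ if $z=z'q^\be$ with $\be$ a sum of positive roots.

The algebra $\A$ is graded by $Q$: an element $x$ has weight $\be$ if $K_kxK_k^{-1}=q^{\be_k}x$ for all $k$. Each index $2k-1$ of $s_{ij}$ contributes $\ve_k$ to its weight, and each index $2k$ contributes $-\ve_k$. The {\it raising generators\/} $s_{ij}$ ($i$ odd, $j\leqslant i$) correspond bijectively to the positive roots. The {\it lowering generators\/} $s_{ij}$ ($i$ even, $j\leqslant i$, $j\ne i-1$) correspond to the negative roots. Order the rows of $S$ as
\begin{equation}\label{rows}
N,\ N-2,\ \dots,\ 2,\ 1,\ 3,\ \dots,\ N-1,
\end{equation}
and order each row from left to right. By \cite[Theorem~3.6]{m}, $\A$ has a basis of products $x^-x^0x^+$, where $x^-$ and $x^+$ are ordered monomials in the lowering and raising generators and $x^0$ is a Laurent monomial in the $K_i$.

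A vector $v$ of an $\A$-module has {\it weight\/} $z\in H$ if $K_iv=q^{1-i}z_iv$ for all $i$. This is a shift of the convention in \cite{m}. The Verma module $M(z)$ is generated by a vector $\xi$ of weight $z$ killed by the raising generators. It has the basis $\{x^-\xi\}$ and a unique irreducible quotient $L(z)$ \cite[Section~4]{m}. We also use Verma modules over a commutative $\CC$-algebra, with invertible $z_i$ in that algebra. They are free with the same basis: over $\CC[H]$ this follows by specializing at all points of $H$, and in general by base change. In our notation, \cite[Theorem~6.3]{m} says that the finite-dimensional irreducible $\A$-modules are precisely the $L(z)$ with
\begin{equation}\label{fd}
z_i=\pm q^{a_i},\qquad a_i\in\ZZ,\qquad 0<a_1<\dots<a_n.
\end{equation}

A {\it word\/} is a product of nonzero entries $s_{ij}$. Its {\it degree\/} is the sum of the non-negative numbers $i-j+1$ over its factors, and its {\it content\/} is the multiset of all indices.

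\begin{lem}\label{lem:word}
For a word $x$, the vector $x\xi\in M(z)$ is a linear combination, with coefficients independent of $z$, of vectors $\prod_iz_i^{a_i-b_i}\,x^-\xi$. Here $\deg x^-\leqslant\deg x$, the $a_i,b_i$ are non-negative, and the content of $x$ is that of $x^-$ together with $a_i+b_i$ copies of $\{2i-1,2i\}$ for each $i$.
\end{lem}

\begin{proof}
All terms of \eqref{rel} have the same content, and those in its last two lines have smaller degree than the others. Modulo these lower terms, for $i\ne j$ the relation expresses $s_{ia}s_{jb}$ through $s_{jb}s_{ia}$ and $s_{ja}s_{ib}$. For $i=j$ and $a>b$ it makes $s_{ia}s_{ib}$ a nonzero multiple of $s_{ib}s_{ia}$. By induction on the degree, we may therefore assume that the factors of $x$ are arranged by rows as in \eqref{rows}, and from left to right in each row, except that $s_{2i,2i-1}$ comes last in row $2i$.

The odd rows either kill $\xi$ or act as a monomial in the $K_i$. Next, let $v$ be obtained from $\xi$ by applying a word in the even rows with numbers less than $2i$. Then $s_{2i-1,2i-1}v=0$ by weight considerations. So \eqref{det} gives $s_{2i,2i-1}v=-qK_i^{-1}v=-q^{i}z_i^{-1}v$, and the lemma follows.
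\end{proof}

We say that a vector $v$ of a $\U$-module has weight $\ka\in\ZZ^n$ if $t_{2i-1,2i-1}\bar t_{2i,2i}v=q^{\ka_i}v$ for all $i$. A {\it Verma flag\/} is a finite filtration whose quotients are Verma modules.

\begin{lem}\label{lem:flag}
Over any coefficient algebra, $E\ot M(z)$ has a Verma flag with the quotients $M(zq^\ka)$, where $\ka$ runs over the weights of $E$ with multiplicities.
\end{lem}

\begin{proof}
Take an eigenbasis $v_1,v_2,\dots$ of $E$ for the $t_{ii}$, with higher weights listed first. By \eqref{cop} and Lemma~\ref{lem:word}, $x^-(v_k\ot\xi)$ is a power of $q$ times $v_k\ot x^-\xi$, plus terms involving lowering monomials of smaller degree. Hence the vectors $x^-(v_k\ot\xi)$ form a basis. Let $X_k$ be the submodule generated by the $v_j\ot\xi$ with $j\leqslant k$. All vectors of weight higher than that of $v_k\ot\xi$ lie in $X_{k-1}$, so $X_k/X_{k-1}$ is a highest weight module. By induction, $X_k$ is spanned by the $x^-(v_j\ot\xi)$ with $j\leqslant k$. As these are independent, $X_k/X_{k-1}$ is a Verma module.
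\end{proof}

\begin{lem}\label{lem:E}
For each $\nu\in\ZZ^n$ there is a $\U$-module $E_\nu$ such that, in both $E_\nu$ and $E_\nu^*$, all weights have Euclidean norm at most $|\nu|$ and each element of $W\nu$ has multiplicity one.
\end{lem}

\begin{proof}
Take the irreducible module whose highest $\gl_N$-weight is the decreasing rearrangement of $(|\nu_1|,\dots,|\nu_n|,0,\dots,0)$. Its $\gl_N$-weights $\omega$ have non-negative entries and $|\omega|\leqslant|\nu|$. Equality holds exactly for the permutations of the highest weight, and these have multiplicity one. Now $\ka_i=\omega_{2i-1}-\omega_{2i}$, so $|\ka|\leqslant|\omega|$, with equality only if $\omega_{2i-1}\omega_{2i}=0$ for all $i$. In that case $\ka$ determines $\omega$. For the dual use $-W\nu=W\nu$.
\end{proof}

Let $E^*$ be the dual defined by the antipode. The square of the antipode is conjugation by a group-like element, so there are $\U$-homomorphisms
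\[
\CC\to E^*\ot E\to\CC,\qquad \CC\to E\ot E^*\to\CC
\]
which make $E^*\ot-$ both left and right adjoint to $E\ot-$. For $f\in\End_\A(E\ot X)$ the {\it partial trace\/} $\tr_E f\in\End_\A X$ is the composition
\[
X\to E^*\ot E\ot X\xrightarrow{1\ot f}E^*\ot E\ot X\to X.
\]
The other two maps define $\tr_{E^*}$ in the same way.

\section{Harish-Chandra theorem}\label{sec:hc}

Let $\Z$ be the center of $\A$. An element $u\in\Z$ has weight zero and acts on $M(z)$ by a scalar $\chi(u)(z)$, which we abbreviate to $u(z)$. This gives a homomorphism $\chi:\Z\to\CC[H]$.

The group $W$ acts on $H$ by permutations and inversions of the coordinates. Let $\wt W$ be generated by $W$ and the changes of sign of an even number of coordinates. It acts on $\ZZ^n$ and $\RR^n$ through the projection $\wt W\to W$. Put
\[
y_i=z_i+z_i^{-1},\qquad p(z)=y_1\cdots y_n,\qquad
D(z)=\prod_{\al\in\Phi^+}\big(z^{\al^\vee}-z^{-\al^\vee}\big).
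\]
The inversions fix the $y_i$, and $\wt W$ acts on the $y_i$ as the Weyl group of type $D_n$. Thus $\CC[H]^{\wt W}$ is generated by $p$ and the symmetric polynomials in $y_1^2,\dots,y_n^2$.

\begin{lem}\label{lem:inv}
We have $\chi(\Z)\subset\CC[H]^{\wt W}$.
\end{lem}

\begin{proof}
Let $\al$ be a simple root, and let $e$ and $f$ be the generators of weights $\al$ and $-\al$. By weight considerations, $f^m\xi$ is killed by all raising generators other than $e$. For $\al=2\ve_1$ we have \cite[Section~5]{m}
\begin{equation}\label{sl2}
ef^m\xi=q^3(1-z_1^2q^{-2m})(1-q^{-2m})f^{m-1}\xi.
\end{equation}
For $\al=\ve_{i+1}-\ve_i$ we have $e=s_{2i+1,2i}$ and $f=s_{2i+2,2i-1}$. By \eqref{rel} and \eqref{det}, the commutator $[e,f]$ acts on the vectors $f^m\xi$ as $(q^2-1)(K_i^{-1}K_{i+1}-K_iK_{i+1}^{-1})$; cf.\ \cite[Lemma~6.1]{m}.

In both cases it follows that $ef^m\xi=0$ if $z^{\al^\vee}=\pm q^m$ with $m\geqslant1$. Then $u(z)=u(zq^{-m\al})$ for $u\in\Z$. For either sign, such points $z$ are Zariski dense. So $\chi(u)$ is invariant under $z_1\mapsto z_1^{-1}$ and under $(z_i,z_{i+1})\mapsto\pm(z_{i+1},z_i)$. These maps generate $\wt W$.
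\end{proof}

Let $V$ be the $\U$-module with the basis $v_1,\dots,v_N$ given by $T\mapsto R_{21}^{-1}$ and $\ol T\mapsto R_{12}$, where the second tensor factor acts on $V$. Its weights are $\pm\ve_i$, each with multiplicity one.

\begin{prop}\label{prop:pf}
The element
\[
\Pf=\sum_{\pi\in\mathfrak S_N}(-q)^{l(\pi)}\,
s_{\pi(N),\pi(N-1)}\cdots s_{\pi(4),\pi(3)}\,s_{\pi(2),\pi(1)}
\]
is central, and $\chi(\Pf)$ is a nonzero multiple of $p$.
\end{prop}

\begin{proof}
Let $X$ be an $\A$-module. By \eqref{cop}, the matrix $S_1$ acts on $V\ot X$ as $R_{21}^{-1}S_1R'S$-free expression $R_{21}^{-1}S_1R'$, and on $V^*\ot X$ as $R'S_1R_{21}^{-1}$. Since $R'$ is symmetric in its two factors, the reflection equation can be written as
\[
S_2\,(R'S_1R_{21}^{-1})=(R_{21}^{-1}S_1R')\,S_2.
\]
So $S_2:V^*\ot X\to V\ot X$ is an $\A$-homomorphism. Combining it with $\CC\to V\ot V^*$ we get the homomorphism
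\[
X\to V\ot V\ot X,\qquad x\mapsto\sum_{i,j}v_j\ot v_i\ot s_{ij}x.
\]
Apply it $n$ times, always to the factor $X$. Then project $V^{\ot N}$ onto the top component of the quantum exterior algebra, defined by $v_i^2=0$ and $v_jv_i=-qv_iv_j$ for $i<j$. On this one-dimensional module $T$ and $\ol T$ act as the scalars $q^{-1}$ and $q$, so tensoring with it does not change $X$. The resulting endomorphism of $X$ is the action of $\Pf$. Taking $X=\A$ we see that $\Pf$ is central.

Each index occurs once in each word of $\Pf$. By Lemma~\ref{lem:word}, $\chi(\Pf)$ is a combination of the monomials $z_1^{\pm1}\cdots z_n^{\pm1}$, and by Lemma~\ref{lem:inv} it is a multiple of $p$. Finally, consider the one-dimensional module $S\mapsto G$. The products $\omega_k=v_{2k-1}v_{2k}$ satisfy $\omega_k^2=0$ and $\omega_l\omega_k=q^4\omega_k\omega_l$ for $k<l$, and $\sum g_{ij}v_jv_i=-(1+q^2)\sum\omega_k$. Hence $\Pf$ acts on this module by
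\[
(-1-q^2)^n\prod_{k=1}^n\big(1+q^4+\dots+q^{4(k-1)}\big)\ne0.\qedhere
\]
\end{proof}

Now let $z$ be the generic point of $H$, so that we work over the field $\CC(H)$. The functions $p(zq^\ka)$, $\ka\in\ZZ^n$, are pairwise distinct. Therefore $M(z)$ is irreducible. Moreover, by Lemma~\ref{lem:flag}, $E\ot M(z)$ is a direct sum of modules $M(zq^\ka)$, because a weight module has no nontrivial self-extensions of a Verma module. Let $\pi_\ka$ be the projection onto the isotypic component of $M(zq^\ka)$, and put
\[
c_{E,\ka}(z)=\tr_E\pi_\ka\in\CC(H).
\]
Define $c_{E^*,\ka}$ in the same way by using $\tr_{E^*}$. Suppose that $u\in\Z$ separates $zq^\ka$ from the points $zq^{\ka'}$, where $\ka'$ runs over the other weights of $E$. Then
\begin{equation}\label{proj}
\pi_\ka=\prod_{\ka'\ne\ka}\frac{u-u(zq^{\ka'})}{u(zq^\ka)-u(zq^{\ka'})}.
\end{equation}
For $V$ and $V^*$ we take $u$ with $\chi(u)=p$. Up to the action of $W$, the denominators are then
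\begin{equation}\label{den}
\begin{aligned}
p(zq^{\ve_n})-p(zq^{-\ve_n})&=(q-q^{-1})(z_n-z_n^{-1})\prod_{k\ne n}y_k,\\
p(zq^{\ve_n})-p(zq^{\pm\ve_j})&=(q-q^{-1})(z_nz_j^{\mp1}-z_n^{-1}z_j^{\pm1})\prod_{k\ne j,n}y_k.
\end{aligned}
\end{equation}

For any $u\in\Z$, the partial trace of its action on $E\ot X$ is natural in $X$. It is therefore given by a central element, whose image under $\chi$ is
\begin{equation}\label{trace}
\sum_\ka c_{E,\ka}(z)\,u(zq^\ka).
\end{equation}

\begin{lem}\label{lem:c}
The following hold, and {\rm(i)} and {\rm(iii)} hold equally for $E^*$.
\begin{itemize}
\item[\rm(i)] $c_{E,w\ka}(wz)=c_{E,\ka}(z)$ for $w\in\wt W$.
\item[\rm(ii)] If $\ka$ has multiplicity one, then $c_{E,\ka}(z)\,c_{E^*,-\ka}(zq^\ka)=1$.
\item[\rm(iii)] Suppose that $E=V$, or that $\chi(\Z)=\CC[H]^{\wt W}$. If $\al\in\Phi$ and $\langle\ka,\al^\vee\rangle\ne0$, then $c_{E,\ka}$ vanishes along the hypersurface $(zq^\ka)^{2\al^\vee}=1$.
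\end{itemize}
\end{lem}

\begin{proof}
(i) The function \eqref{trace} is $\wt W$-invariant for every power $u$ of $\Pf$. Apply the Vandermonde determinant.

(ii) Put $M=M(z)$ and $M'=M(zq^\ka)$. Choose $\iota:M'\to E\ot M$ and $\pi:E\ot M\to M'$ with $\pi\iota=1$. By adjunction they give nonzero maps $\wt\iota:E^*\ot M'\to M$ and $\wt\pi:M\to E^*\ot M'$. The adjunction identities yield
\[
\wt\iota\,\wt\pi=\tr_E(\iota\pi)=c_{E,\ka}(z),\qquad
\tr_{E^*}(\wt\pi\,\wt\iota)=\pi\iota=1.
\]
The irreducible module $M$ occurs once in the semisimple module $E^*\ot M'$. Hence $c_{E,\ka}(z)\ne0$, and the projection onto $M$ is $\wt\pi\,\wt\iota/c_{E,\ka}(z)$. Take its partial trace.

(iii) By (i) we may assume that $\al$ is simple and $\langle\ka,\al^\vee\rangle<0$. Take $b\in\ZZ^n$ with $\langle b,\al^\vee\rangle=0$ and $\langle b,\be^\vee\rangle$ sufficiently large for the other simple roots $\be$. The points $z$ with $z_i=\pm q^{b_i-\ka_i}$ are Zariski dense in the hypersurface. By \eqref{fd}, at such a point $L(z)$ is finite-dimensional and $L(zq^\ka)$ is not.

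Some $u\in\Z$ separates $zq^\ka$ from the other points $zq^{\ka'}$. For $V$ and $V^*$ this follows from \eqref{den}, since $D(z)p(z)\ne0$. In the second case it suffices to check that the points are not $\wt W$-conjugate. Conjugacy would give $wb-b=\ka'-\ka$ for some $w\in W$, whereas $wb-b$ is either zero or large.

Thus \eqref{proj} specializes at $z$, and $c_{E,\ka}$ is regular there. The image of $\pi_\ka$ on $E\ot L(z)$ is finite-dimensional and is filtered by quotients of $M(zq^\ka)$, so it is zero. The partial trace on $L(z)$ then gives $c_{E,\ka}(z)=0$.
\end{proof}

\begin{prop}\label{prop:cV}
There is a constant $\gamma\ne0$ such that $c_{V,\ka}(z)=\gamma\,D(zq^\ka)/D(z)$ for all $\ka=\pm\ve_i$.
\end{prop}

\begin{proof}
Put
\[
f(z)=\frac{c_{V,\ve_n}(z)D(z)}{D(zq^{\ve_n})},\qquad
f^*(z)=\frac{c_{V^*,-\ve_n}(z)D(z)}{D(zq^{-\ve_n})}.
\]
By \eqref{proj}, \eqref{den} and Lemma~\ref{lem:c}(iii), both functions lie in $\CC[H][y_1^{-1},\dots,y_{n-1}^{-1}]$. By Lemma~\ref{lem:c}(ii), $f(z)f^*(zq^{\ve_n})=1$, so $f$ is a unit of this ring. By Lemma~\ref{lem:c}(i) it is invariant under permutations and inversions of $z_1,\dots,z_{n-1}$. Therefore
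\[
f=\gamma\,z_n^m\prod_{k<n}y_k^{\,b},\qquad \gamma\ne0,\quad m,b\in\ZZ,
\]
where we take $b=0$ if $n=1$. By symmetry,
\[
c_{V,\pm\ve_i}=\gamma\,z_i^{\pm m}\prod_{k\ne i}y_k^{\,b}\cdot\frac{D(zq^{\pm\ve_i})}{D(z)}.
\]
The same formula holds for $V^*$ with $-b$ in place of $b$ and another constant. To prove that $m=b=0$, we may thus assume $b\geqslant0$.

The sum of all $c_{V,\pm\ve_i}$ is the constant $\tr_V1$. In the lexicographic order with $z_n\gg\dots\gg z_1\gg1$, the leading term of $c_{V,\pm\ve_i}$ is
\[
\gamma\,q^{\pm(2i-1)}z_i^{\pm m}\prod_{k\ne i}z_k^b.
\]
Suppose that $(m,b)\ne(0,0)$. Then the largest of these monomials exceeds $1$. Monomials can coincide only in two cases. If $m=0$, they coincide in pairs, with the total coefficient $\gamma(q^{2i-1}+q^{1-2i})$. If $|m|=b$, the $n$ monomials with one choice of sign coincide, with the total coefficient $\gamma\sum_iq^{\pm(2i-1)}$. These coefficients are nonzero, so the sum is not constant. This is a contradiction.
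\end{proof}

\begin{thm}\label{thm:hc}
The map $\chi$ is an isomorphism $\Z\to\CC[H]^{\wt W}$.
\end{thm}

\begin{proof}
By \eqref{trace} and Proposition~\ref{prop:cV}, $\chi(\Z)$ is stable under the operator
\[
\mathcal T:f\mapsto D(z)^{-1}\sum_{\ka=\pm\ve_i}D(zq^\ka)f(zq^\ka).
\]
For $0\leqslant k\leqslant n$ let $D_k=\det[z_i^{2l+1}-z_i^{-2l-1}]$, where $1\leqslant i\leqslant n$ and $l\in\{0,\dots,n\}\setminus\{k\}$. Then $D_n=\pm D$. The function $D_k/D$ is an eigenvector of $\mathcal T$ with the eigenvalue
\[
\sum_{l=0}^n(q^{2l+1}+q^{-2l-1})-(q^{2k+1}+q^{-2k-1}),
\]
and these $n+1$ numbers are distinct. Write $z_i^{2k+1}-z_i^{-2k-1}=(z_i-z_i^{-1})\,r_k(y_i^2)$. The polynomial $r_k$ is monic of degree $k$, and $r_k(0)=(-1)^k$. Expanding the Vandermonde determinant in $Y,y_1^2,\dots,y_n^2$ along one row, we get
\[
\prod_{i=1}^n(Y-y_i^2)=\sum_{k=0}^n\pm\,r_k(Y)\,D_k/D.
\]
At $Y=0$ this shows that $p^2\in\chi(\Z)$ has a nonzero component along each $D_k/D$. Hence all $D_k/D$ lie in $\chi(\Z)$, and so do the elementary symmetric polynomials in the $y_i^2$. This proves surjectivity.

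For injectivity we show that $\A$ acts faithfully on the generic Verma module. That module is irreducible, and there are equally many monomials $x^+$ of weight $\be$ and $x^-$ of weight $-\be$. So the pairing between them defined by $x^+x^-\xi$ is nondegenerate. Expand a nonzero element of $\A$ in the basis $x^-x^0x^+$, and let $\be$ be minimal among the weights of the $x^+$ which occur. The element then acts nontrivially on the weight space of weight $zq^{-\be}$.
\end{proof}

\section{Blocks and projective modules}\label{sec:proj}

Let $\Oc$ be the category of $\A$-modules of finite length which are sums of weight spaces and whose composition factors have the form $L(z)$. It contains the Verma modules: by Theorem~\ref{thm:hc}, every nonzero subquotient of $M(z)$ has a weight in the finite set $\wt Wz$. By Lemma~\ref{lem:flag}, $\Oc$ is stable under $E\ot-$. It is the direct sum of subcategories $\Oc_\La$, where the weights lie in one coset $\La=\{zq^\ka\mid\ka\in\ZZ^n\}$.

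Fix $\La$ and put
\[
\Phi_\La=\{\al\in\Phi\mid z^{\al^\vee}\in\pm q^\ZZ\ \text{ for } z\in\La\},
\qquad \Phi_\La^+=\Phi_\La\cap\Phi^+.
\]
This is a root system, since its coroots are all coroots in a subgroup of $\ZZ^n$. For $\al\in\Phi_\La$ we have $z^{\al^\vee}=\sigma q^m$, with a sign $\sigma$ independent of $z\in\La$. Let $s_\al\in\wt W$ be the map
\[
(z_i)_i\mapsto\big(z_i\,(\sigma z^{\al^\vee})^{-\al_i}\big)_i.
\]
On $\La$ it acts by $z\mapsto zq^{-m\al}$. The group $W_\La$ generated by the $s_\al$ projects isomorphically onto the Weyl group of $\Phi_\La$, because no nontrivial change of signs preserves $\La$.

Choose a group homomorphism $\varphi:\CC^\times\to\RR$ with $\varphi(q)=1$ and apply it coordinatewise. The map $\varphi:H\to\RR^n$ is $\wt W$-equivariant and identifies $\La$ with a coset of $\ZZ^n$. The integer $m$ above is $\langle\varphi(z),\al^\vee\rangle$. Call $\mu\in\La$ {\it dominant\/} if $\langle\varphi(\mu),\al^\vee\rangle\geqslant0$ for all $\al\in\Phi_\La^+$, and {\it regular\/} if none of these numbers is zero. Each $W_\La$-orbit has a unique dominant element $\mu$. Its stabilizer $W_\mu\subset W_\La$ is a standard parabolic subgroup. If $x\leqslant w$ in the Bruhat order of $W_\La$, then $x\mu\geqslant w\mu$.

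\begin{lem}\label{lem:stab}
The stabilizer of $\mu$ in $\wt W$ is also $W_\mu$. For every simple reflection $s$ of $W_\La$ there is a dominant $\mu_s\in\La$ with the stabilizer $\{1,s\}$.
\end{lem}

\begin{proof}
The stabilizer of $(y_1,\dots,y_n)$ in the Weyl group of type $D_n$ is generated by reflections. If $y_i=\pm y_j$ at $\mu$, then $\mu_i=\pm\mu_j^{\pm1}$, so each of these reflections lifts to some $s_\al$ fixing $\mu$. A product of inversions fixes $\mu$ only if all inverted coordinates equal $\pm1$. This proves the first claim.

Let $s=s_\al$. Since $\al^\vee$ is primitive in $\ZZ^n$, some point of $\varphi(\La)$ is orthogonal to it. Add a large integral vector which is orthogonal to $\al^\vee$ and positive on the other simple coroots of $\Phi_\La$.
\end{proof}

Let $\Bc=\CC[[h_1,\dots,h_n]]$, with the maximal ideal $\m$ and the fraction field $\KK$. Put $e^h=(e^{h_1},\dots,e^{h_n})$. For $z\in\La$ let $\wt M(z)$ be the Verma module over $\Bc$ with the highest weight $ze^h$. Denote by $\Fc$ the category of $\A\ot\Bc$-modules which are sums of weight spaces and have a flag with quotients of the form $\wt M(z)$. Write $(X:z)$ for the multiplicity of $\wt M(z)$ in such a flag, and put $\ol X=X/\m X\in\Oc_\La$.

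If $z$ is a maximal weight of $X\in\Fc$, then its weight space generates a direct sum of copies of $\wt M(z)$, and the quotient lies in $\Fc$. By induction, $\Fc$ is closed under direct summands; cf.\ \cite[Section~3.7]{h}. The element $\Pf$ separates the weights $ze^h$, $z\in\La$. So $X_\KK=X\ot_\Bc\KK$ is a direct sum of irreducible modules $\wt M(z)_\KK$, and $\Hom(X,Y)$ is a finitely generated torsion-free $\Bc$-module of rank
\begin{equation}\label{rank}
\sum_z(X:z)(Y:z).
\end{equation}

\begin{lem}\label{lem:block}
Every $X\in\Fc$ is a direct sum of modules each of whose flags involves a single $W_\La$-orbit.
\end{lem}

\begin{proof}
As $\A$ is graded by $Q$, we may assume that the weights of $X$ lie in one coset of $q^Q$. Let $\Omega$ be an orbit and let $e$ be the projection of $X_\KK$ onto the sum of the components with $z\in\Omega$. The weight spaces of $X$ are free over the normal domain $\Bc$. So it suffices to show that $e$ preserves the localization $X_\p$ for every prime $\p$ of height one.

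Suppose that $z'\in zq^Q$ and that the central characters of $ze^h$ and $z'e^h$ agree modulo $\p$. By Theorem~\ref{thm:hc}, $z'e^h\equiv w(ze^h)$ modulo $\p$ for some $w\in\wt W$. Let $\bar w$ be its image in $W$. Then $z'=wz$ and $\bar wh\equiv h$ modulo $\p$. The ideal $\p$ cannot contain two independent linear forms, so $\bar w$ is the identity or the reflection in a root $\al$. Since $z'\in\La$, the map $w$ changes no sign in the coordinates fixed by $\bar w$.

If $\bar w=1$, this gives $z'=z$. If $\al=2\ve_i$, then $w$ is the inversion of $z_i$, because the number of sign changes is even. The condition $z'\in zq^Q$ now gives $z_i^2\in q^{2\ZZ}$. If $\al$ is short, then $w$ sends $(z_i,z_j)$ to $\sigma(z_j,z_i)$ or $\sigma(z_j^{-1},z_i^{-1})$ for a sign $\sigma$, and $z'\in\La$ gives $z^{\al^\vee}\in\sigma q^\ZZ$. In both cases $\al\in\Phi_\La$ and $w=s_\al$. Thus $z$ and $z'$ lie in the same orbit.

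Consequently, there is $u\in\Z$ such that $u(ze^h)-u(z'e^h)$ is a unit of $\Bc_\p$ for all $z\in\Omega$ and $z'\notin\Omega$ occurring in the flag. Then $e$ is a polynomial in $u$ over $\Bc_\p$.
\end{proof}

Suppose that $\varphi(z)$ is dominant for the whole of $\Phi$. Then no element of $\wt Wz$ is higher than $z$. Hence $\Hom(\wt M(z),X)$ is the weight space of weight $ze^h$ in the summand of $X$ which has the generalized central character of $z$ modulo $\m$. The analogous statement holds for $M(z)$ in $\Oc$. Let $\Pc\subset\Fc$ consist of the summands of finite sums of the modules $E\ot\wt M(z)$ with such $z$. By adjunction, for $P\in\Pc$ the functor $\Hom(P,-)$ is exact on $\Fc$ and takes values in free $\Bc$-modules, the module $\ol P$ is projective in $\Oc$, and
\begin{equation}\label{base}
\Hom(P,X)\ot_\Bc\CC=\Hom(\ol P,\ol X).
\end{equation}

Given any $z\in\La$, take a dominant $\nu\in\ZZ^n$ such that $\varphi(zq^\nu)$ is dominant for $\Phi$. Since $\nu$ is a maximal weight of $E_\nu^*$, there is a nonzero map $M(zq^\nu)\to E_\nu^*\ot L(z)$. So $L(z)$ is a quotient of $E_\nu\ot M(zq^\nu)$. Lifting idempotents by \eqref{base}, we find that the indecomposable objects of $\Pc$ are modules $P(z)$, $z\in\La$, where $\ol{P(z)}$ is the projective cover of $L(z)$. By \eqref{rank} and \eqref{base},
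\begin{equation}\label{bgg}
(P(z):z')=[M(z'):L(z)].
\end{equation}

For dominant $\mu$, let $\Fc_\mu\subset\Fc$ consist of the modules whose flags involve only $W_\La\mu$. Let $\Oc_\mu\subset\Oc$ consist of the modules with composition factors $L(w\mu)$, $w\in W_\La$. Lemma~\ref{lem:block} gives $P(w\mu)\in\Fc_\mu$. Together with \eqref{base} it shows that $\Oc_\La=\bigoplus_\mu\Oc_\mu$. In particular, $M(w_0\mu)$ is irreducible, where $w_0$ is the longest element of $W_\La$. Moreover, $P(\mu)=\wt M(\mu)$ by \eqref{bgg}.

Let $\Sc$ be a second copy of $\CC[[h_1,\dots,h_n]]$, with $(wf)(h)=f(w^{-1}h)$, and put $\Sc^\mu=\Sc^{W_\mu}$. For $f\in\Sc^\mu$ and $X\in\Fc_\mu$, let $f_X$ act on the $\wt M(w\mu)_\KK$-isotypic component of $X_\KK$ as multiplication by $wf$. If $f=u(\mu e^h)$ with $u\in\Z$, then $f_X$ is the action of $u$. By Theorem~\ref{thm:hc} and Lemma~\ref{lem:stab}, such $f$ are dense in $\Sc^\mu$. The tuples in $\prod_{W_\La/W_\mu}\Bc$ which preserve $X$ form a $\Bc$-submodule, and this is $\m$-adically closed. So $f_X$ preserves $X$ for all $f\in\Sc^\mu$. Thus $\Sc^\mu$ acts naturally on the objects of $\Fc_\mu$.

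\section{Translation functors}\label{sec:tr}

Fix a regular dominant $\la\in\La$, so that $\Sc^\la=\Sc$. Let $\mu\in\La$ be dominant, write $\la=\mu q^\nu$ and put $E=E_\nu$. Define
\[
\Gs:\Fc_\mu\to\Fc_\la,\qquad \Fs:\Fc_\la\to\Fc_\mu
\]
by tensoring with $E$ and $E^*$, respectively, and projecting to the required summand. These functors are exact, adjoint on both sides, and preserve $\Pc$.

\begin{lem}\label{lem:trv}
We have $\Fs\wt M(w\la)\cong\wt M(w\mu)$. The module $\Gs\wt M(w\mu)$ has a flag with the quotients $\wt M(wx\la)$, $x\in W_\mu$, each occurring once.
\end{lem}

\begin{proof}
For $x\in W_\La$ we have $|x\varphi(\la)-\varphi(\mu)|\geqslant|\nu|$, with equality exactly for $x\in W_\mu$. This holds because both points are dominant and $\la$ is regular. Now apply Lemmas~\ref{lem:flag} and~\ref{lem:E}.
\end{proof}

Extending scalars to $\KK$, we see that $\Fs(f_X)=f_{\Fs X}$ and $\Gs(f_Y)=f_{\Gs Y}$ for $f\in\Sc^\mu$. The whole of $\Sc$ acts on $\Fs\Gs Y$ by $f\mapsto\Fs(f_{\Gs Y})$. Let $\eta:Y\to\Fs\Gs Y$ and $\epsilon:\Fs\Gs Y\to Y$ be the adjunction maps.

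\begin{prop}\label{prop:frob}
For $Y\in\Fc_\mu$, the $\Sc$-linear maps
\[
\Sc\ot_{\Sc^\mu}Y\longrightarrow\Fs\Gs Y\longrightarrow\Hom_{\Sc^\mu}(\Sc,Y)
\]
induced by $\eta$ and $\epsilon$ are isomorphisms.
\end{prop}

\begin{proof}
Put $c=c_{E,\nu}(\mu e^h)$, an element of the fraction field of $\Sc$, and set
\[
\tau(f)=\sum_{x\in W_\mu}x(cf),\qquad f\in\Sc.
\]
The map $\epsilon\,\Fs(f_{\Gs Y})\,\eta$ is the partial trace of the endomorphism of $E\ot Y$ which equals $f_{\Gs Y}$ on $\Gs Y$ and zero on the other summands. By Lemmas~\ref{lem:trv} and~\ref{lem:c}(i), it acts on the $\wt M(w\mu)_\KK$-component of $Y_\KK$ as
\[
\sum_{x\in W_\mu}c_{E,wx\nu}\big((w\mu)e^h\big)\cdot wxf=w\tau(f).
\]
Taking $Y=\wt M(\mu)$ gives $\tau(\Sc)\subset\Sc^\mu$. For general $Y$ we obtain $\epsilon\,\Fs(f_{\Gs Y})\,\eta=\tau(f)_Y$.

Let $d$ be the product of the linear forms $\langle h,\al^\vee\rangle$ over the positive roots $\al$ of $W_\mu$, and put $\partial(f)=\sum_{x\in W_\mu}x(f/d)$. The ring $\Sc$ is free of rank $|W_\mu|$ over $\Sc^\mu$, and $(f,g)\mapsto\partial(fg)$ is a perfect pairing with values in $\Sc^\mu$; see \cite{d}. Since $\partial(cdf)=\tau(f)\in\Sc^\mu$ for all $f\in\Sc$, we have $cd\in\Sc$.

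On the other hand, $c^{-1}=c_{E^*,-\nu}(\la e^h)$ by Lemma~\ref{lem:c}(ii). This is the partial trace of the projection of $E^*\ot\wt M(\la)$ onto its summand $\wt M(\mu)$, so it lies in $\Sc$. For each factor $\langle h,\al^\vee\rangle$ of $d$ we have $\mu^{2\al^\vee}=1$ and $\langle\nu,\al^\vee\rangle\ne0$. Lemma~\ref{lem:c}(iii), which applies by Theorem~\ref{thm:hc}, shows that this factor divides $c^{-1}$. Hence $cd$ is a unit, and $(f,g)\mapsto\tau(fg)$ is a perfect pairing.

The composition of the two maps in the proposition is $f\ot y\mapsto(g\mapsto\tau(gf)y)$, so it is an isomorphism. By Lemma~\ref{lem:trv}, corresponding weight spaces of the three modules are free of the same finite rank. Hence both maps are isomorphisms.
\end{proof}

\begin{lem}\label{lem:anti}
We have $\Gs P(w_0\mu)\cong P(w_0\la)$, and $(P(w_0\la):w\la)=1$ for all $w\in W_\La$.
\end{lem}

\begin{proof}
Put $Y=P(w_0\mu)$. By adjunction and Proposition~\ref{prop:frob}, the map $f\ot\psi\mapsto f_{\Gs Y}\,\Gs(\psi)$ is a ring isomorphism $\Sc\ot_{\Sc^\mu}\End Y\to\End\Gs Y$. The ring $\End Y$ is local, with a radical $J$ and the residue field $\CC$. The ideal $\Sc\ot J$ is nilpotent modulo $\m$, and the quotient by it is the local ring $\Sc\ot_{\Sc^\mu}\CC$. So $\End\Gs Y$ is local, and $\Gs Y\cong P(z)$ for some $z$. Now
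\[
\Hom(\Gs Y,\wt M(w_0\la))=\Hom(Y,\wt M(w_0\mu))\ne0,
\]
and $M(w_0\la)$ is irreducible. Therefore $z=w_0\la$.

Take $\mu=\mu_s$ as in Lemma~\ref{lem:stab}. By Lemma~\ref{lem:trv}, the multiplicity $(P(w_0\la):w\la)$ does not change under $w\mapsto ws$. It is thus independent of $w$, and it equals $1$ for $w=w_0$.
\end{proof}

Put $\VV_\mu=\Hom(P(w_0\mu),-)$. This is an exact functor from $\Fc_\mu$ to $\Bc\ot\Sc^\mu$-modules which are free over $\Bc$. By Lemma~\ref{lem:anti}, $\VV_\la\wt M(w\la)$ is the module $\Bc_w$, which is $\Bc$ with $f\in\Sc$ acting as $wf$. The same lemma and Proposition~\ref{prop:frob} give natural isomorphisms
\begin{equation}\label{VF}
\VV_\mu\Fs X\cong\VV_\la X\big|_{\Sc^\mu},\qquad
\Sc\ot_{\Sc^\mu}\VV_\mu Y\cong\VV_\la\Gs Y\cong\Hom_{\Sc^\mu}(\Sc,\VV_\mu Y).
\end{equation}
The last two are induced by $\VV_\mu(\eta)$ and $\VV_\mu(\epsilon)$.

Call $Y\in\Fc_\mu$ {\it good\/} if the map
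\[
\VV_\mu:\Hom(Y,Y')\to\Hom_{\Bc\ot\Sc^\mu}(\VV_\mu Y,\VV_\mu Y')
\]
is bijective for all $Y'\in\Fc_\mu$. The same definition applies to $\Fc_\la$.

\begin{prop}\label{prop:good}
The module $\wt M(\la)$ is good, and $\Fs$ and $\Gs$ take good modules to good modules.
\end{prop}

\begin{proof}
A module $X\in\Fc_\la$ has a submodule $X_0\cong\wt M(\la)^{\oplus k}$ such that the flag of $X/X_0$ involves only $w\la$ with $w\ne1$. For these $w$ we have $\Hom(\wt M(\la),\wt M(w\la))=0$ and $\Hom(\Bc_1,\Bc_w)=0$. So in testing whether $\wt M(\la)$ is good we may replace $X$ by $X_0$, where the claim is clear.

Let $Y\in\Fc_\mu$ be good and $X\in\Fc_\la$. By \eqref{VF},
\[
\Hom(\Gs Y,X)=\Hom(Y,\Fs X)
\cong\Hom_{\Bc\ot\Sc^\mu}(\VV_\mu Y,\VV_\la X)
=\Hom_{\Bc\ot\Sc}(\VV_\la\Gs Y,\VV_\la X).
\]
The first identification is $\psi\mapsto\Fs(\psi)\eta$ and the last is composition with $\VV_\mu(\eta)$. So the resulting bijection is $\VV_\la$. Similarly, if $X$ is good and $Y$ is arbitrary, then
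\[
\Hom(\Fs X,Y)=\Hom(X,\Gs Y)
\cong\Hom_{\Bc\ot\Sc}(\VV_\la X,\VV_\la\Gs Y)
=\Hom_{\Bc\ot\Sc^\mu}(\VV_\mu\Fs X,\VV_\mu Y).
\]
Here the outer identifications are given by $\epsilon$ and $\VV_\mu(\epsilon)$, so the bijection is $\VV_\mu$.
\end{proof}

\section{Character theorem}\label{sec:char}

We now compare $\Oc_\mu$ with a classical category. For a simple reflection $s$ of $W_\La$, let $\theta_s:\Fc_\la\to\Fc_\la$ be the functor $\Gs\Fs$ associated with $\mu_s$. Let $W^\mu$ be the set of shortest representatives of $W_\La/W_\mu$. For each $w\in W^\mu$ choose a reduced decomposition $w=s_1\cdots s_k$ and put
\[
X_w=\Fs\,\theta_{s_k}\cdots\theta_{s_1}\wt M(\la)\in\Pc\cap\Fc_\mu.
\]
By Proposition~\ref{prop:good} and \eqref{VF}, this module is good and
\[
Y_w:=\VV_\mu X_w\cong\Sc\ot_{\Sc^{s_k}}\cdots\ot_{\Sc^{s_2}}\Sc\ot_{\Sc^{s_1}}\Bc_1
\]
as a $\Bc\ot\Sc^\mu$-module. By Lemma~\ref{lem:trv}, the flag of $X_w$ contains $\wt M(w\mu)$ once, and its other terms are $\wt M(x\mu)$ with $x\in W^\mu$, $x<w$. In view of \eqref{bgg},
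\begin{equation}\label{tri}
X_w\cong P(w\mu)\oplus\bigoplus_{x\in W^\mu,\ x<w}P(x\mu)^{\oplus m_{xw}}
\end{equation}
for some multiplicities $m_{xw}$. So $\bigoplus_w\ol X_w$ is a projective generator of $\Oc_\mu$.

Let $\g_\La$ be the complex semisimple Lie algebra with the root system $\Phi_\La$. Choose an integral weight $\mu'$ of $\g_\La$ which is dominant for the dot action and has the stabilizer $W_\mu$. Let $\Oc^{\rm cl}$ be the corresponding block of the Bernstein--Gelfand--Gelfand category. Define $X_w^{\rm cl}\in\Oc^{\rm cl}$ by the same formula as $X_w$, using the classical translation functors. It is projective, has the same Verma multiplicities as $X_w$, and satisfies the analogue of \eqref{tri}; see \cite[Chapter~7]{h}.

We need the following theorem of Soergel~\cite{s}. The functor represented by the antidominant projective module of $\Oc^{\rm cl}$ takes values in modules over the $W_\mu$-invariants of the coinvariant algebra of $W_\La$. It is fully faithful on projective modules, and it turns translation onto and out of walls into restriction and induction. In our notation this gives isomorphisms, compatible with composition,
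\begin{equation}\label{soergel}
\Hom(X_x^{\rm cl},X_w^{\rm cl})\cong\Hom_{\Sc^\mu}(\ol Y_x,\ol Y_w),
\qquad \ol Y_w=Y_w\ot_\Bc\CC.
\end{equation}

The module $\Hom_{\Bc\ot\Sc^\mu}(Y_x,Y_w)$ is the kernel of a map $\Psi$ between free $\Bc$-modules of finite rank. Namely, $\Psi$ sends $\psi\in\Hom_\Bc(Y_x,Y_w)$ to its commutators with the basic invariants of $W_\mu$. Since $X_x$ is good, \eqref{rank} shows that the kernel has rank $r=\sum_z(X_x:z)(X_w:z)$. The kernel of $\Psi$ modulo $\m$ is the space \eqref{soergel}, which also has dimension $r$ by the classical reciprocity law. So $\Psi$ has the same rank over $\KK$ and over $\Bc/\m$. As $\Bc$ is a local domain, $\Psi$ can be brought to a diagonal form with entries $1$ and $0$, and its kernel commutes with reduction modulo $\m$. Using \eqref{base}, we obtain
\[
\Hom(\ol X_x,\ol X_w)\cong\Hom_{\Bc\ot\Sc^\mu}(Y_x,Y_w)\ot_\Bc\CC
\cong\Hom(X_x^{\rm cl},X_w^{\rm cl}),
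\]
compatibly with composition. Hence there is an equivalence $\Oc_\mu\simeq\Oc^{\rm cl}$ taking $\ol X_w$ to $X_w^{\rm cl}$.

By \eqref{tri} and induction on $w$, this equivalence takes $\ol{P(w\mu)}$ to the projective cover of the irreducible module with the highest weight $w\cdot\mu'$. It therefore matches the irreducible modules. Next, $M(w\mu)$ is the quotient of $\ol{P(w\mu)}$ by the sum of the images of all maps from the $\ol{P(x\mu)}$ with $x\in W^\mu$, $x<w$. Indeed, the kernel of $\ol{P(w\mu)}\to M(w\mu)$ has a flag with terms $M(x\mu)$ for such $x$, and no such $L(x\mu)$ occurs in $M(w\mu)$. The classical Verma modules have the same description, so they are matched too.

This proves part (i) of the next theorem. Part (ii) follows from it by the Kazhdan--Lusztig theorem for $\g_\La$ \cite{bb,bk} and its translation to singular blocks \cite{j}; see \cite[Chapters~7 and~8]{h}. We write characters in terms of formal symbols $e^z$, $z\in H$, with $e^ze^\ka=e^{zq^\ka}$ for $\ka\in\ZZ^n$.

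\begin{thm}\label{thm:main}
Let $q\in\CC^\times$ not be a root of unity. The category $\Oc$ of $\U'_q(\spa_{2n})$ is the direct sum of the categories $\Oc_\mu$, where $\mu$ runs over the dominant elements of all cosets $\La$.
\begin{itemize}
\item[\rm(i)] The category $\Oc_\mu$ is equivalent to the integral block of $\g_\La$ with the stabilizer $W_\mu$. The equivalence takes $M(w\mu)$ and $L(w\mu)$ to the Verma module and the irreducible module with the highest weight $w\cdot\mu'$.
\item[\rm(ii)] Write an arbitrary $z\in H$ as $z=w\mu$, where $\mu$ is dominant and $w\in W_\La$ is the longest element of $wW_\mu$. Then $[M(x\mu):L(z)]=P_{x,w}(1)$ for all $x\in W_\La$, and
\[
\ch L(z)=\frac{\displaystyle\sum_{x\in W_\La,\ x\geqslant w}(-1)^{l(x)-l(w)}\,P_{w_0x,\,w_0w}(1)\,e^{x\mu}}
{\displaystyle\prod_{\al\in\Phi^+}(1-e^{-\al})}.
\]
Here the length, the Bruhat order and the Kazhdan--Lusztig polynomials $P_{x,w}$ are those of $W_\La$. \qed
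\end{itemize}
\end{thm}

To read off $\Phi_\La$, sort the coordinates $z_i$ by their classes in $\CC^\times/\pm q^\ZZ$, up to inversion. If $a$ coordinates lie in the trivial class, they contribute a factor $C_a$. There are three classes of order two, those of $q^{1/2}$, $\sqrt{-1}$ and $\sqrt{-1}\,q^{1/2}$, and each contributes a factor of type $D$. Any other pair of mutually inverse classes which contains $k$ coordinates contributes $A_{k-1}$.

A classical Verma module is irreducible exactly when its highest weight is antidominant. This gives the following criterion.

\begin{cor}
The module $M(z)$ is irreducible if and only if $z^{\al^\vee}\ne\pm q^m$ for all $\al\in\Phi^+$ and all integers $m\geqslant1$. \qed
\end{cor}

\begin{cor}\label{cor:fd}
Let $q\in\CC^\times$ not be a root of unity. Every finite-dimensional representation of $\U'_q(\spa_{2n})$ is completely reducible. The irreducible representation on whose highest vector $K_i$ acts as $\pm q^{m_i}$, with $1\leqslant m_1\leqslant\dots\leqslant m_n$, has the same weight multiplicities and dimension as the irreducible $\spa_{2n}$-module with the highest weight $\sum_i(m_i-1)\ve_i$.
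\end{cor}

\begin{proof}
Here $z$ is as in \eqref{fd} with $a_i=m_i+i-1$. So $\Phi_\La=\Phi$, and $z$ is regular dominant. Since $P_{x,w_0}=1$ for all $x$, Theorem~\ref{thm:main}(ii) becomes the Weyl formula for the highest weight $a-\rho$.

By \eqref{rel} and \eqref{det}, the elements $s_{2i-1,2i-1}$, $s_{2i,2i}K_i^{-1}$ and $q^{-1}K_i$ satisfy the relations of $\U_q(\mathfrak{sl}_2)$, after rescaling the second of them. Hence each $K_i$ acts semisimply on every finite-dimensional module, and such a module lies in $\Oc$. The highest weights \eqref{fd} are dominant, so each $\Oc_\mu$ contains at most one finite-dimensional irreducible module. By Theorem~\ref{thm:main}(i), that module has no self-extensions in $\Oc$.
\end{proof}

\begin{remark}\label{rem:root}
The hypothesis on $q$ cannot be dropped. If $q^2\ne1$ and $q^{2\ell}=1$, then by \eqref{sl2} the vector $s_{22}^{\,\ell}\xi$ generates a proper highest weight submodule of every Verma module. The Verma modules then have infinite length, and the conclusion of Theorem~\ref{thm:main} fails. We do not determine the characters of the modules $L(z)$ in that case.
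\end{remark}

\end{document}
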